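\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=14cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rmq}[theo]{Remark}
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAT}{\operatorname{CAT}(0)}

\title{A short proof of the past convergence of convex Cauchy hypersurfaces in constant curvature space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Belraouti proved that the levels of a quasi-concave Cauchy time converge in the Gromov equivariant topology as time goes to $0$. The limit is a $\CAT$ space in the flat $(n+1)$ case, and a real tree in the $(2+1)$ de Sitter and anti de Sitter cases. We obtain the convergence in all three cases by integrating one differential inequality along a geodesic. The argument applies to a single convex hypersurface, without a foliation, and gives explicit bounds on its distance.

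\tableofcontents

\section{Introduction}

Maximal globally hyperbolic spatially compact ($MGHC$) space-times of constant curvature are well understood through the work of Mess \cite{mess}, Scannell \cite{scannell}, Barbot \cite{barbot}, Bonsante \cite{bonsante} and Benedetti--Bonsante \cite{bb}. Those considered here have an initial singularity, which is a metric space with an action of the fundamental group. One would like to recover it from the intrinsic geometry of the Cauchy hypersurfaces which approach it.

For the levels of the cosmological time this was done in \cite{bg,bonsante,bb}. Benedetti and Guadagnini \cite{bg} conjectured that, in the flat $2+1$ case, the surfaces of constant mean curvature have the same limit. Andersson \cite{andersson} treated simplicial space-times. Belraouti \cite{bel1} then proved the convergence for every $C^2$ Cauchy time with convex levels. In \cite{bel2} he extended it to flat space-times of any dimension, and to de Sitter and anti de Sitter space-times of dimension $2+1$. These two theorems of \cite{bel2} are our subject. We do not discuss its results on the behavior at future infinity.

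The proofs in \cite{bel1,bel2} start from Bonsante's convergence theorem for the cosmological levels and from the fact that the gradient flow of a quasi-concave time expands lengths. Limit pseudo-distances are extracted on the spaces of gradient lines of the two times, and must then be identified. In dimension $2+1$ this uses marked spectra and the axes of minimal actions on trees. In higher dimension it uses a comparison of the two flows. The more recent comparison lemma of Prosanov \cite[Appendix B]{prosanov} also goes through convex foliations.

We use none of these tools. Here is the idea in the flat case. Let $\tau$ be the cosmological time, $r$ the retraction onto the initial singularity, and $S$ a convex Cauchy hypersurface on which $\tau\le\eps$. The acceleration of a unit speed geodesic of $S$ points to the future, and this implies
$$(\tau^2/2)''\ \ge\ |\dot r|^2-1$$
along it. Since $0\le\tau^2/2\le\eps^2/2$, the first derivative of $\tau^2/2$ is at most $\eps$ in absolute value. So $\int|\dot r|^2\le L+2\eps$ on a segment of length $L$, and by Cauchy--Schwarz the image of the segment under $r$ has length at most $L+\eps$. This is the required lower bound for distances in $S$. The upper bound holds because $S$ is a graph over a cosmological level.

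The inequality is a quantitative form of the semiconvexity of the cosmological time, which is due to Andersson, Galloway and Howard \cite{agh}. The term $|\dot r|^2$ comes from the monotonicity of the retraction, as used by Bonsante \cite{bonsante}. Our proof of the $\CAT$ property and of the existence of geodesics keeps the plan of \cite{bel2}: smooth the cosmological levels and pass to the limit. We quote no result of \cite{bel1,bel2}, and no convergence theorem for the cosmological levels.

\section{Background and statement of results}

\subsection{Metric spaces}

A pseudo-distance $d$ satisfies the \emph{$4$-point condition} if for all $x_1,y_1,x_2,y_2$ there are points $x'_1,y'_1,x'_2,y'_2$ of the Euclidean plane with $\|x'_i-y'_j\|=d(x_i,y_j)$, $\|x'_1-x'_2\|\ge d(x_1,x_2)$ and $\|y'_1-y'_2\|\ge d(y_1,y_2)$. This is a closed condition on the six distances, so it passes to pointwise limits and to completions. A complete metric space is $\CAT$ if and only if it satisfies this condition and has approximate midpoints \cite[Proposition II.1.11]{bh}. Geodesics between two points of a $\CAT$ space are unique.

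\begin{defi}[see \cite{paulin}]
Let $\Gamma$ act isometrically on metric spaces $Y_a$ and $Y$. Then $Y_a$ converges to $Y$ in the \emph{Gromov equivariant topology} as $a\to0$ if, for all $z_1,\dots,z_m\in Y$, every finite $Q\subset\Gamma$ and every $\eta>0$, there are, for $a$ small enough, points $z_1^a,\dots,z_m^a\in Y_a$ such that
$$|d(z_i^a,\gamma z_j^a)-d(z_i,\gamma z_j)|<\eta\qquad\text{for all $i,j$ and all $\gamma\in Q$.}$$
\end{defi}

\subsection{Flat regular domains}\label{sec:flat}

We write $p=(p^0,\bar p)\in\R\times\R^n$ for points of the Minkowski space $\R^{1,n}$. We put $|v|^2=\langle v,v\rangle$ and denote the Euclidean norm of $\R^n$ by $\|\cdot\|$. The hyperbolic space $\mathbb H^n$ is the set of future unit timelike vectors.

The graph $G$ of a $1$-Lipschitz function on $\R^n$ carries a pseudo-distance $d_G$, the infimum of $\int|\dot\beta|$ over Lipschitz curves $\beta$ in $G$ with given endpoints. The set $G$ is such a graph in every orthonormal coordinate system. Lifting a straight segment gives, in any of them,
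\begin{equation}\label{eq:chord}
d_G(p,q)\le\|\bar p-\bar q\|.
\end{equation}

A \emph{future complete regular domain} $\Omega$ is a non-empty open set which is the intersection of the futures of a family of lightlike hyperplanes, not all parallel. Its boundary is the graph of a convex $1$-Lipschitz function $f$. The \emph{horizon} $\partial\Omega/\!\sim$ is the metric space obtained by identifying points at $d_{\partial\Omega}$-distance zero. The \emph{initial singularity} $\Sigma$ is the set of points of $\partial\Omega$ lying on a spacelike support hyperplane, with the restriction $d_\Sigma$ of $d_{\partial\Omega}$. Its completion is denoted by $\Sigma^\star$.

The \emph{cosmological time} of a point in a space-time is the supremum of the lengths of the past causal curves issuing from it. Let $\tau$ be that of $\Omega$. We use the following basic facts (\cite[Section 4]{bonsante}, see also \cite[Section 4]{barbot}).
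\begin{itemize}
\item The function $\tau$ is $C^1$ and tends to $0$ at $\partial\Omega$. Each level $X_a=\{\tau=a\}$ is a spacelike Cauchy hypersurface, and is the graph of a convex $C^1$ function $f_a$ on $\R^n$.
\item Each $p\in\Omega$ can be written $p=r(p)+\tau(p)N(p)$, where $N=-\nabla\tau\in\mathbb H^n$, $r(p)\in\partial\Omega$, and $r(p)+N(p)^\perp$ supports $\Omega$. Conversely, if $z\in\partial\Omega$, $v\in\mathbb H^n$ and $z+v^\perp$ supports $\Omega$, then $(r,\tau,N)=(z,a,v)$ at $z+av$ for all $a>0$.
\end{itemize}
The next lemma is also known \cite{bonsante,bb}. We include its proof.

\begin{lemm}\label{lem:mono}
The maps $r$ and $N$ are locally Lipschitz. Along a curve in $\Omega$, wherever $\dot r$ and $\dot N$ exist, they lie in the Euclidean space $N^\perp$ and satisfy $\langle\dot r,\dot N\rangle\ge0$.
\end{lemm}

\begin{proof}
Let $\Delta$ denote the value at $q$ minus the value at $p$. The support property gives
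$$\langle\Delta r,N(p)\rangle\le0\le\langle\Delta r,N(q)\rangle .$$
Hence $\langle\dot r,N\rangle=0$ and $\langle\dot r,\dot N\rangle\ge0$, while $\langle\dot N,N\rangle=0$ because $|N|^2=-1$. We also get $\langle\Delta r,\Delta(\tau N)\rangle\ge0$. As $|\Delta r|^2\ge0$, it follows that
$$|q-p|^2\ge|\Delta(\tau N)|^2=\tau(p)\tau(q)|\Delta N|^2-(\Delta\tau)^2 .$$
Since $|\Delta N|\ge d_{\mathbb H^n}(N(p),N(q))$ and $\tau$ is $C^1$, the map $N$ is locally Lipschitz. So is $r$.
\end{proof}

Put $X=X_1$ and $x_a=r(x)+aN(x)$ for $x\in X$. Then $r(X)=\Sigma$, and $(x,a)\mapsto x_a$ is a locally bi-Lipschitz homeomorphism from $X\times(0,\infty)$ onto $\Omega$. For $a\ge0$ define
$$d_a(x,y)=\inf\int|\dot r+a\dot N|,$$
the infimum being over Lipschitz curves from $x$ to $y$ in $X$. For $a>0$ this is the distance from $x_a$ to $y_a$ in $X_a$. By Lemma \ref{lem:mono} the integrand is non-decreasing in $a$. Exchanging the infimum over curves with the infimum over $a$ gives
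\begin{equation}\label{eq:decr}
d_a(x,y)\searrow d_0(x,y)\qquad\text{as }a\searrow0 .
\end{equation}

\subsection{Flat, de Sitter and anti de Sitter space-times}

From now on $M=\widetilde M/\Gamma$ is a $MGHC$ space-time of constant curvature $\kappa$, with $\Gamma=\pi_1(M)$, of one of the two kinds studied in \cite{bel2}:
\begin{itemize}
\item $\kappa=0$ and $\widetilde M=\Omega$ is a future complete regular domain of $\R^{1,n}$;
\item $\kappa=\pm1$, $n=2$, and $M$ is associated with a measured geodesic lamination $\lambda$ on a closed hyperbolic surface. In this case $\Omega/\Gamma$ denotes the flat space-time associated with $\lambda$.
\end{itemize}
Up to time orientation, the second kind comprises all de Sitter and anti de Sitter $MGHC$ space-times with a Cauchy surface of genus at least $2$ \cite{mess,scannell}. In every case the cosmological time $T_{cos}$ of $\widetilde M$ is continuous, increases along future causal curves, and tends to $0$ along past inextensible ones \cite{bonsante,bb}. We use the notation
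$$\begin{array}{c|ccc}
\kappa&c(t)&s(t)&t_\kappa\\ \hline
0&1&t&\infty\\
1&\cosh t&\sinh t&\infty\\
-1&\cos t&\sin t&\pi/2
\end{array}$$
so that $s'=c$, $c'=\kappa s$ and $c^2-\kappa s^2=1$. Let $U=\{T_{cos}<t_\kappa\}\subset\widetilde M$. The relation between $M$ and $\lambda$ is described by the following theorem.

\begin{theo}[Benedetti--Bonsante {\cite[Chapters 5, 6 and Proposition 3.7.2]{bb}}]\label{th:bb}
Let $\kappa=\pm1$.
\begin{enumerate}
\item There is an equivariant $C^1$ diffeomorphism from $\{\kappa\tau^2<1\}\subset\Omega$ onto $U$ under which $\tau=s(T_{cos})/c(T_{cos})$. It pulls the metric of $U$ back to the Minkowski metric multiplied by $(1-\kappa\tau^2)^{-2}$ on $\R N$ and by $(1-\kappa\tau^2)^{-1}$ on $N^\perp$, these two subspaces remaining orthogonal.
\item The initial singularity $(\Sigma,d_\Sigma)$ of $\Omega$ is equivariantly isometric to the real tree dual to $\lambda$.
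\end{enumerate}
\end{theo}

The first assertion holds trivially for $\kappa=0$. So in all cases we have equivariant locally bi-Lipschitz coordinates $(x,t)\in X\times(0,t_\kappa)$ on $U$, with $t=T_{cos}$. A curve in $\Omega$ has velocity $\dot\tau N+(\dot r+\tau\dot N)$, and $\tau=s/c$ gives $1-\kappa\tau^2=c^{-2}$ and $\dot\tau=c^{-2}\dot t$. Thus a curve $\alpha=(x,t)$ in $U$ satisfies
\begin{equation}\label{eq:metric}
|\dot\alpha|^2=-\dot t^{\,2}+|c(t)\dot r+s(t)\dot N|^2
\end{equation}
wherever $t$, $r(x)$ and $N(x)$ are differentiable. The vertical lines $\{x\}\times(0,t_\kappa)$ therefore maximize proper time, and so are geodesics. They are orthogonal to the levels of $T_{cos}$, so their unit tangent field is $\xi=-\nabla T_{cos}$.

\subsection{Statement of results}

By a \emph{convex Cauchy hypersurface} we mean a $\Gamma$-invariant spacelike $C^2$ Cauchy hypersurface $S\subset\widetilde M$ whose future unit normal $\mathbf n$ satisfies $\Pi(v,v):=\langle\nabla_v\mathbf n,v\rangle\ge0$. Its intrinsic distance is $d_S$. A $\Gamma$-invariant $C^2$ Cauchy time $T:\widetilde M\to(0,\infty)$ is \emph{quasi-concave} if its levels $S^T_a=\{T=a\}$ are of this kind. We will need this only for small $a$. The two theorems of \cite{bel2} read as follows.

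\begin{theo}\label{th:flat}
Let $M=\Omega/\Gamma$ be a flat $MGHC$ space-time of dimension $n+1$, where $\Omega$ is a future complete regular domain. Then:
\begin{enumerate}
\item $d_\Sigma$ is a distance, and there are isometric embeddings $\Sigma\hookrightarrow\partial\Omega/\!\sim\ \hookrightarrow\Sigma^\star$;
\item any two points of $\Sigma$ are joined by a unique geodesic of the horizon;
\item $\Sigma^\star$ is $\CAT$;
\item for every $C^2$ quasi-concave Cauchy time $T$, the levels $S^T_a$ converge to $\Sigma^\star$ in the Gromov equivariant topology as $a\to0$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:curved}
Let $M$ be a de Sitter or anti de Sitter $MGHC$ space-time of dimension $2+1$, with associated measured geodesic lamination $\lambda$. For every $C^2$ quasi-concave Cauchy time $T$, the levels $S^T_a$ converge to the real tree dual to $\lambda$ in the Gromov equivariant topology as $a\to0$.
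\end{theo}

In particular the limits do not depend on $T$. Both convergence statements come from one estimate.

\begin{theo}\label{th:est}
Let $S$ be a convex Cauchy hypersurface with $\eps:=\sup_ST_{cos}<t_\kappa$. Put $K=\max(c(\eps),1/c(\eps))$ and $\theta=s(\eps)/c(\eps)$. The vertical line over $x\in X$ meets $S$ at a single point $x_S$, and for all $x,y\in X$,
$$K^{-1}d_0(x,y)-\eps\ \le\ d_S(x_S,y_S)\ \le\ K\,d_\theta(x,y).$$
\end{theo}

In the flat case this is simply $d_0-\eps\le d_S\le d_\eps$.

\section{Convex hypersurfaces versus cosmological time}

\begin{lemm}\label{lem:key}
Let $\alpha=(x,t)$ be a $C^2$ curve in $U$ with $|\dot\alpha|^2=1$, whose acceleration is at each point zero or future timelike. Put $u=F(t)$, where $F$ is the primitive of $s$ vanishing at $0$. Then $\dot u$ is locally Lipschitz and, almost everywhere,
$$\ddot u\ \ge\ c(t)\,\bigl(|\dot r|^2-1\bigr).$$
\end{lemm}

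\begin{proof}
The statement is local. For small $\delta$ consider the Lipschitz curves
$$\alpha_\delta=(x,t+\delta)=\exp_\alpha(\delta\xi).$$
Fixing one small $\delta\ne0$ shows that $\xi=\delta^{-1}\exp_\alpha^{-1}(\alpha_\delta)$ is Lipschitz along $\alpha$. Hence so are $\dot t=-\langle\xi,\dot\alpha\rangle$ and $\dot u=s\dot t$.

Put $w=c\,\dot r+s\dot N$ and $w'=\kappa s\,\dot r+c\dot N$. Then $cw-sw'=\dot r$, and $\dot t^{\,2}=|w|^2-1$ by \eqref{eq:metric}. At a parameter where $r$, $N$ and $\xi$ are differentiable along $\alpha$, apply \eqref{eq:metric} to $\alpha_\delta$ and differentiate at $\delta=0$. This gives $\langle\nabla_{\dot\alpha}\xi,\dot\alpha\rangle=\langle w,w'\rangle$. The hypothesis on the acceleration gives $\langle\xi,\nabla_{\dot\alpha}\dot\alpha\rangle\le0$. Thus $\ddot t\ge-\langle w,w'\rangle$, and
$$\ddot u=c\,\dot t^{\,2}+s\,\ddot t\ \ge\ \langle w,cw-sw'\rangle-c\ =\ c|\dot r|^2+s\langle\dot N,\dot r\rangle-c .$$
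The middle term is non-negative by Lemma \ref{lem:mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:est}]
A vertical line, extended to an inextensible timelike curve, meets $S$ exactly once. This happens before it leaves $U$, because $\eps<t_\kappa$. So $S$ is the graph $t=h(x)$ of a function $h:X\to(0,\eps]$. Let $c_-$ and $c_+$ be the minimum and the maximum of $c$ on $[0,\eps]$. Then $c_+\le K=c_+/c_-$.

\medskip
\emph{Upper bound.} For $t\le\eps$, Lemma \ref{lem:mono} gives
\begin{equation}\label{eq:hor}
|c(t)\dot r+s(t)\dot N|\le K|\dot r+\theta\dot N| .
\end{equation}
It follows that $|h(x)-h(y)|\le Kd_\theta(x,y)$. Otherwise, follow an almost $d_\theta$-minimizing curve from $x$ to $y$ at constant speed, and let $t$ vary affinely from $h(x)$ to $h(y)$. By \eqref{eq:metric} and \eqref{eq:hor} this would be a timelike curve joining two points of $S$.

Hence every Lipschitz curve in $X$ lifts to a Lipschitz curve in $S$. By \eqref{eq:metric} and \eqref{eq:hor} again, the lift has length at most $K\int|\dot r+\theta\dot N|$. This proves the upper bound.

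\medskip
\emph{Lower bound.} The induced metric of $S$ is $C^1$, and it is complete because $S/\Gamma$ is compact. Let $\alpha:[0,L]\to S$ be a shortest path from $x_S$ to $y_S$, with unit speed. Shortest paths of a $C^1$ metric are $C^2$ solutions of the geodesic equation (a classical fact, see \cite{ss}). By Peano's theorem and completeness, $\alpha$ extends to a unit speed solution defined on $\R$. Its acceleration in $\widetilde M$ is $\Pi(\dot\alpha,\dot\alpha)\mathbf n$, so Lemma \ref{lem:key} applies. On all of $\R$ we get
$$0\le u\le c_+\eps^2/2\qquad\text{and}\qquad\ddot u\ge c_-|\dot r|^2-c_+\ge-c_+ .$$
Taylor's formula gives, for every $\sigma$,
$$c_+\eps^2/2\ \ge\ u(\sigma\pm\eps)-u(\sigma)\ \ge\ \pm\eps\,\dot u(\sigma)-c_+\eps^2/2,$$
so $|\dot u|\le c_+\eps$. Integrating the inequality for $\ddot u$ over $[0,L]$ now yields $\int_0^L|\dot r|^2\le K(L+2\eps)$. By Cauchy--Schwarz,
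\[d_0(x,y)\le\int_0^L|\dot r|\le\sqrt{KL(L+2\eps)}\le K(L+\eps).\qedhere\]
\end{proof}

\section{Geometry of the initial singularity}

This section concerns only the flat domain $\Omega$. Let $P(b)=(f(b),b)$ be the point of $\partial\Omega$ over $b\in\R^n$. By \eqref{eq:chord}, the map $P$ is $1$-Lipschitz for $d_{\partial\Omega}$.

\subsection{The limit distance}

The following identity is due to Bonsante \cite[Section 7]{bonsante}. Here is a direct proof.

\begin{prop}\label{prop:d0}
For all $x,y\in X$ we have $d_0(x,y)=d_\Sigma(r(x),r(y))$.
\end{prop}

\begin{proof}
The map $r$ sends Lipschitz curves of $X$ to Lipschitz curves of $\partial\Omega$, which gives the inequality $\ge$.

Conversely, let $\beta=(f\circ b,b)$ be a Lipschitz curve from $r(x)$ to $r(y)$ in $\partial\Omega$, and let $\beta_a=(f_a\circ b,b)$ be its lift to $X_a$. We have $f\le f_a\le f+a$, since $\tau\ge a$ on the graph of $f+a$. Let $\sigma$ be a parameter at which $\beta$ is differentiable. As $f$ is Lipschitz, the function $\delta\mapsto f(b(\sigma)+\delta\dot b(\sigma))$ is differentiable at $0$. It is the limit of the differentiable convex functions $\delta\mapsto f_a(b(\sigma)+\delta\dot b(\sigma))$. Their derivatives at $0$ lie between their left and right difference quotients, and so converge to its derivative.

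Thus $\dot\beta_a\to\dot\beta$ almost everywhere. Since $|\dot\beta_a|\le\|\dot b\|$, we get $\int|\dot\beta_a|\to\int|\dot\beta|$. By \eqref{eq:chord}, the endpoints of $\beta_a$ are at distance $O(a)$ from $x_a$ and $y_a$ in $X_a$. Therefore
$$d_0(x,y)\le d_a(x,y)\le\int|\dot\beta_a|+O(a)\longrightarrow\int|\dot\beta| ,$$
and it remains to take the infimum over $\beta$.
\end{proof}

\subsection{The horizon and its geodesics}

The results of this subsection are not needed for the convergence of the levels.

\begin{lemm}\label{lem:shadow}
For every $p\in\Omega$ we have $d_{\partial\Omega}(P(\bar p),r(p))\le\tau(p)$.
\end{lemm}

\begin{proof}
The point $z=P(\bar p)$ lies in the past of $p$. Change coordinates so that $r(p)=0$ and $N(p)=(1,0)$. Then $z^0\ge0$ by the support property, so $\|\bar z\|\le\tau(p)-z^0\le\tau(p)$. Now apply \eqref{eq:chord}.
\end{proof}

The next lemma combines the smoothing used in \cite{bel2} with the convexity of the height along geodesics (compare \cite[Lemma 7.7]{bonsante}).

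\begin{lemm}\label{lem:graph}
Let $\phi:\R^n\to\R$ be convex and $C^1$, with $\|\nabla\phi\|<1$. Let $d_\phi$ be the distance of its graph, viewed on $\R^n$. Then $d_\phi$ satisfies the $4$-point condition. Any two points $b_0,b_1$ are joined by a path $b:[0,1]\to\R^n$ which is $L$-Lipschitz for $d_\phi$ and $CL$-Lipschitz for $\|\cdot\|$, where
$$L=d_\phi(b_0,b_1),\qquad C=\max_{i=0,1}\,(1-\|\nabla\phi(b_i)\|^2)^{-1/2}.$$
\end{lemm}

\begin{proof}
Suppose first that $\phi$ is smooth and $\sup\|\nabla\phi\|<1$. The graph is complete and simply connected, and has non-positive curvature by the Gauss equation. So it is $\CAT$. Let $(\alpha^0,b)$ be its geodesic between the two points, with speed $L$. The acceleration is a non-negative multiple of the future normal, so $\dot\alpha^0$ is monotone. Hence $\|\dot b\|^2=L^2+(\dot\alpha^0)^2$ is largest at an endpoint. There $L^2\ge(1-\|\nabla\phi\|^2)\|\dot b\|^2$, so $\|\dot b\|\le CL$ everywhere.

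In general, mollify $(1-1/k)\phi$ to obtain functions $\phi_k$ of the preceding kind converging to $\phi$ in $C^1_{loc}$. The induced Riemannian metrics converge locally uniformly, so $\limsup d_{\phi_k}\le d_\phi$. By the first case, the $d_{\phi_k}$-geodesics from $b_0$ to $b_1$ are uniformly Lipschitz for $\|\cdot\|$. They stay in a fixed compact set, on which the ratio of the metrics tends to $1$. Hence $d_{\phi_k}\to d_\phi$ pointwise, which gives the $4$-point condition. By Ascoli's theorem a subsequence of these geodesics converges, and its limit is the required path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flat}, points 1--3]
Let $p$ descend to a point $z\in\partial\Omega$ with $\bar p=\bar z$ fixed. Then $\tau(p)\to0$, so Lemma \ref{lem:shadow} shows that the image of $\Sigma$ is dense in the horizon. Thus $\Sigma^\star$ is also the completion of the horizon, which gives the second embedding.

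Cutting almost minimizing curves in half gives approximate midpoints in the horizon, and hence in $\Sigma^\star$. By Lemma \ref{lem:graph}, each $d_a$ with $a>0$ satisfies the $4$-point condition. By \eqref{eq:decr} and Proposition \ref{prop:d0}, so does $\Sigma^\star$. It is therefore $\CAT$, and geodesics of the horizon are unique when they exist.

Let $x,y\in X$. Apply Lemma \ref{lem:graph} to $f_a$ and to the projections of $x_a$ and $y_a$, and call the resulting path $b^a$. The constant $C=\max(N(x)^0,N(y)^0)$ does not depend on $a$. Lemma \ref{lem:shadow}, Proposition \ref{prop:d0} and the inequality $d_0\le d_a$ give
$$d_{\partial\Omega}\bigl(P(b^a(\sigma)),P(b^a(\sigma'))\bigr)\le d_a(x,y)\,|\sigma-\sigma'|+2a .$$
Along a sequence $a\to0$, the paths $b^a$ converge uniformly to a $Cd_0(x,y)$-Lipschitz path $b$. The path $P\circ b$ joins $r(x)$ to $r(y)$, and it is $d_\Sigma(r(x),r(y))$-Lipschitz on $[0,1]$ for $d_{\partial\Omega}$. So it is a geodesic of the horizon.

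Finally, if $d_\Sigma(r(x),r(y))=0$, then $b$ is constant and $r(x)=r(y)$. Hence $d_\Sigma$ is a distance, which gives the first embedding.
\end{proof}

\section{Convergence in the past}

\begin{proof}[Proof of Theorem \ref{th:flat}, point 4, and of Theorem \ref{th:curved}]
We first check that $\sup_{S^T_a}T_{cos}\to0$ as $a\to0$. Fix $t\in(0,t_\kappa)$. Since $X/\Gamma$ is compact, $T$ has a positive minimum $\mu$ on the level $\{T_{cos}=t\}$. Every point where $T_{cos}\ge t$ lies in the causal future of this level, and so has $T\ge\mu$. Thus $T_{cos}<t$ on $S^T_a$ for all $a<\mu$.

Apply Theorem \ref{th:est} to $S=S^T_a$. As $a\to0$ we have $\eps\to0$, $\theta\to0$ and $K\to1$. By \eqref{eq:decr} and Proposition \ref{prop:d0},
\begin{equation}\label{eq:conv}
d_S(x_S,y_S)\longrightarrow d_\Sigma(r(x),r(y))\qquad\text{for all }x,y\in X .
\end{equation}

Let $z_1,\dots,z_m\in\Sigma^\star$, a finite set $Q\subset\Gamma$ and $\eta>0$ be given. Choose $x_i\in X$ with $r(x_i)$ at distance less than $\eta/3$ from $z_i$, and put $z_i^a=(x_i)_S$. The maps $r$ and $x\mapsto x_S$ are equivariant. So \eqref{eq:conv}, applied to the finitely many pairs $(x_i,\gamma x_j)$ with $\gamma\in Q$, gives
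$$|d_S(z_i^a,\gamma z_j^a)-d(z_i,\gamma z_j)|<\eta$$
for $a$ small enough. Hence the levels converge to $\Sigma^\star$ and, taking the $z_i$ in $\Sigma$, also to $\Sigma$. For $\kappa=\pm1$, the space $\Sigma$ is the real tree dual to $\lambda$ by Theorem \ref{th:bb}.
\end{proof}

\begin{rmq}
By Dini's theorem, the convergence in \eqref{eq:decr}, and therefore in \eqref{eq:conv}, is uniform on compact sets. The marked spectra converge as well. Indeed, let $l_S(\gamma)=\inf_{p\in S}d_S(p,\gamma p)$ and define $l_\Sigma$ likewise. Theorem \ref{th:est} gives $l_S(\gamma)\ge K^{-1}l_\Sigma(\gamma)-\eps$, and \eqref{eq:conv} gives $\limsup l_S(\gamma)\le l_\Sigma(\gamma)$.
\end{rmq}

\begin{rmq}
The proof also covers the torus space-times with metric $-dt^2+c(t)^2dv_1^2+s(t)^2dv_2^2$, where $(v_1,v_2)$ ranges over $\R^2$ modulo a lattice. This metric is \eqref{eq:metric} for the future $\Omega$ of a spacelike line, and the limit tree is that line.
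\end{rmq}

\begin{thebibliography}{99}

\bibitem{andersson} L. Andersson, Constant mean curvature foliations of simplicial flat spacetimes, \emph{Comm. Anal. Geom.} 13 (2005), 963--979.

\bibitem{agh} L. Andersson, G. J. Galloway and R. Howard, The cosmological time function, \emph{Classical Quantum Gravity} 15 (1998), 309--322.

\bibitem{barbot} T. Barbot, Globally hyperbolic flat space-times, \emph{J. Geom. Phys.} 53 (2005), 123--165.

\bibitem{bel1} M. Belraouti, Sur la g\'eom\'etrie de la singularit\'e initiale des espaces-temps plats globalement hyperboliques, \emph{Ann. Inst. Fourier} 64 (2014), 457--466.

\bibitem{bel2} M. Belraouti, Asymptotic behavior of Cauchy hypersurfaces in constant curvature space-times, arXiv:1503.06343.

\bibitem{bb} R. Benedetti and F. Bonsante, Canonical Wick rotations in 3-dimensional gravity, \emph{Mem. Amer. Math. Soc.} 198 (2009), no. 926.

\bibitem{bg} R. Benedetti and E. Guadagnini, Cosmological time in $(2+1)$-gravity, \emph{Nuclear Phys. B} 613 (2001), 330--352.

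\bibitem{bonsante} F. Bonsante, Flat spacetimes with compact hyperbolic Cauchy surfaces, \emph{J. Differential Geom.} 69 (2005), 441--521.

\bibitem{bh} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{mess} G. Mess, Lorentz spacetimes of constant curvature, \emph{Geom. Dedicata} 126 (2007), 3--45.

\bibitem{paulin} F. Paulin, The Gromov topology on $\R$-trees, \emph{Topology Appl.} 32 (1989), 197--221.

\bibitem{prosanov} R. Prosanov, Polyhedral surfaces in anti-de Sitter $(2+1)$-spacetimes, arXiv:2510.09313.

\bibitem{ss} C. S\"amann and R. Steinbauer, On geodesics in low regularity, arXiv:1710.10887.

\bibitem{scannell} K. P. Scannell, Flat conformal structures and the classification of de Sitter manifolds, \emph{Comm. Anal. Geom.} 7 (1999), 325--345.

\end{thebibliography}

\end{document}
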